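\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}

\def\RM{{\mathbf{R}}}
\def\ZM{{\mathbf{Z}}}
\def\un{{\mathbf{1}}}
\def\lp{\preccurlyeq}

\title{A Garside group with no tame Garside structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\flushleft {\bf Abstract} \small
We construct a Garside group $G$ which is not the group of fractions of
any tame Garside monoid. The same holds for every group commensurable
with a direct product $G\times H$. The proof shows that the centralizers
of $G$ leave very little freedom in the choice of a Garside structure.
\par}

\bigskip

{\bf Notations}

Garside monoids have finitely many simple elements; we refer to
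\cite{DDGKM} for their basic properties. If $M$ is a Garside monoid with
Garside element $\Delta$, its group of fractions is a lattice for the
order $x\lp y\Leftrightarrow x^{-1}y\in M$. We denote by $\sup(g)$ the
least integer $k$ such that $g\lp\Delta^k$. For $g\in M$, we denote by
$\|g\|$ the largest number of factors in a decomposition of $g$ into
non-trivial elements of $M$. Two groups are {\em commensurable} if they
have isomorphic subgroups of finite index. The characteristic function
of a set $X$ is written $\un_X$.

\smallskip
{\bf Introduction}

A Garside monoid is {\em tame} if $\|\Delta^k\|=O(k)$. This is the case
as soon as the monoid has an additive length function, as do the
classical and dual braid monoids. The condition was introduced by Charney,
Meier and Whittlesey \cite{CMW}, who needed it to extend to Garside
groups the curvature arguments of Bestvina \cite{bestvina}. Sibert
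\cite{sibert} proved it for some monoids without additive length, and
proposed the following:

\begin{conj}
\label{laconj}
Every Garside monoid is tame.
\end{conj}

Some of the consequences of tameness drawn in \cite{CMW} have since been
proved for all Garside groups \cite{lee,leelee}.

For applications to groups, much less than conjecture \ref{laconj} would
be enough. A group usually has many Garside structures, and one only
needs one of them to be tame. One could also pass to a commensurable
group, or multiply by another group; multiplying by $\ZM$ is an
effective way of producing new Garside structures \cite{HH}. A single
non-tame monoid would say nothing about these possibilities. Our theorem
excludes all of them.

\begin{theo}
\label{main}
There exists a Garside group $G$ with the following property. Let $H$ be
any group, and let $M'$ be a Garside monoid, with Garside element $D$,
whose group of fractions is commensurable with $G\times H$. Then there
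is a constant $\kappa>0$ such that
$$\|D^k\|\geq \kappa\, k\log k\qquad\text{for all }k\geq1.$$
In particular $G$ has no tame Garside structure, and conjecture
\ref{laconj} is false.
\end{theo}

The group $G$ is explicit. It has $125$ generators, arranged in $90$
overlapping {\em blocks}; the relations say that the generators in a
block commute, and that their product does not depend on the block. It is
the group attached by Rump \cite{rump} to a finite orthomodular lattice,
which we obtain by pasting Boolean algebras in the manner of Greechie
\cite{greechie}.

The proof has two parts. One generator $b$ satisfies a self-similar
relation, which makes a Garside structure non-tame as soon as a non-zero
power of $b$ has a positive conjugate (section \ref{relation}). We then
show that this happens in {\em every} Garside structure. For this we use
the principle that fixed points of automorphisms are stable under lcm,
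by which centralizers of periodic braids are computed in \cite{BDM}. Up
to a bounded error, the principle holds for arbitrary centralizers. It
forces each block to span a vector lattice (section \ref{abelian}), and
the way the blocks overlap then determines the position of $b$ (section
\ref{proof}).

\section{An orthomodular lattice}

We consider the $34$ symbols
$$z,\quad x_1,x_2,\quad p_1,p_2,p_3,\quad q_1,\ldots,q_6,\quad
u_1,\ldots,u_{12},\quad v_1,\ldots,v_{10},$$
which we call {\em vertices}, and the following five {\em rows}:
\begin{align*}
R_1&= z\,p_1\,x_1\,p_2\,x_2\,p_3,\\
R_2&= z\,q_1\,p_1\,q_2\,x_1\,q_3\,p_2\,q_4\,x_2\,q_5\,p_3\,q_6,\\
R_3&= z\,u_1\,q_1\,u_2\,p_1\,u_3\,q_2\,u_4\,x_1\,u_5\,q_3\,u_6\,p_2\,
u_7\,q_4\,u_8\,x_2\,u_9\,q_5\,u_{10}\,p_3\,u_{11}\,q_6\,u_{12},\\
R_4&= z\,v_1\,u_1\,v_2\,u_2\,z\,u_3\,v_3\,u_4\,v_4\,u_5\,v_5\,u_6\,z\,
u_7\,v_6\,u_8\,v_7\,u_9\,v_8\,u_{10}\,z\,u_{11}\,v_9\,u_{12}\,v_{10},\\
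R_5&= z\,x_1\,v_1\,x_2\,v_2\,z\,v_3\,x_1\,v_4\,x_2\,v_5\,z\,v_6\,x_1\,
v_7\,x_2\,v_8\,z\,v_9\,x_1\,v_{10}\,x_2.
\end{align*}
Their lengths are $6$, $12$, $24$, $26$ and $22$. A row
$t_1\ldots t_{2n}$ is read cyclically. Its {\em edges} are the unordered
pairs $e_i=\{t_i,t_{i+1}\}$, for $i\in\ZM/2n$.

\begin{lemma}
\label{rows}
Any four cyclically consecutive terms of a row are distinct, and the $90$
edges are pairwise distinct.
\end{lemma}

\begin{proof}
The first statement is read off the list. The terms next to an occurrence
of $z$ are $p_1,p_3$ in $R_1$; $q_1,q_6$ in $R_2$; $u_1,u_{12}$ in $R_3$;
$v_1,v_{10},u_2,u_3,u_6,u_7,u_{10},u_{11}$ in $R_4$; and
$x_1,x_2,v_2,v_3,v_5,v_6,v_8,v_9$ in $R_5$. They are all different.

The other edges have type $px$ in $R_1$; $qp$ or $qx$ in $R_2$; $uq$,
$up$ or $ux$ in $R_3$; $vu$ in $R_4$; and $vx$ in $R_5$. Thus the type
determines the row. In each case the first letter stands for a vertex
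which occurs only once in the row, between two different vertices.
\end{proof}

\begin{defi}
The set $S$ of {\em atoms} consists of the $34$ vertices, the $90$ edges
and one further symbol $b$. Each row $t_1\ldots t_{2n}$ defines
\begin{itemize}
\item one {\em thick block} $\{e_0,z,b,e_1\}$,
\item the {\em thin blocks} $\{e_{i-1},t_i,e_i\}$, for $2\leq i\leq 2n$.
\end{itemize}
Two distinct atoms are {\em orthogonal} if they lie in a common block.
\end{defi}

The edges $e_0,e_1$ of a row are its {\em legs}. We denote by $L$ the set
of all ten legs, and we set $T=L\cup\{z,b\}$. The following facts are
immediate from the definition.
\begin{itemize}
\item Two thick blocks meet in $\{z,b\}$, and a thin block has at most
one atom in common with any other block.
\item Every atom other than $b$ lies in a thin block, and in at least two
blocks.
\item Any two thin blocks are joined by a chain of thin blocks in which
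consecutive terms meet.
\end{itemize}

We regard orthogonality as a graph on $S$. For $X\subset S$, we denote by
$X^\perp$ the set of atoms orthogonal to all elements of $X$. For example
$\{b\}^\perp=L\cup\{z\}$. Two legs are orthogonal only if they belong to
the same row.

\begin{lemma}
\label{cycles}
Every cycle of length $4$ in this graph is contained in $T$, and every
clique is contained in a block.
\end{lemma}

\begin{proof}
No two vertices are orthogonal. A vertex is orthogonal to an edge when it
is one of its ends, and two edges are orthogonal when they are
consecutive in a row.

Since rows have length at least $6$, a triangle avoiding $b$ consists of
two consecutive edges and their common end, and so lies in a block. A
triangle through $b$ lies in $T$, and all cliques of $T$ lie in thick
blocks.

There is no $4$-cycle avoiding $b$. Indeed, it cannot consist of four
edges. If it contained exactly one vertex, this vertex would be an end of
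both $e_{i-1}$ and $e_{i+1}$ in some row. If it contained two, they would
be the ends of two different edges. Both cases contradict lemma
\ref{rows}.

Let $(b,a,a',a'')$ be a $4$-cycle; then $a,a''\in L\cup\{z\}$. If $a$ and
$a''$ are both legs, then $a'=z$, as otherwise $(z,a,a',a'')$ would be a
$4$-cycle avoiding $b$. If $a=z$, say, the triangle $\{z,a',a''\}$ lies
in a block, which must be the thick block containing $a''$. In both cases
the cycle lies in $T$.

Finally, a clique with at least four elements is a union of $4$-cycles,
so it lies in $T$.
\end{proof}

Let $P$ be the set of subsets $X\subset S$ such that $X^{\perp\perp}=X$.
As for any graph, it is a lattice under inclusion, with
orthocomplementation $X\mapsto X^\perp$. Such a lattice is {\em
orthomodular} if $X\subset Y$ and $X^\perp\cap Y=\emptyset$ imply $X=Y$;
equivalently, if $X\subset Y$ implies $Y=X\vee(X^\perp\cap Y)$.

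\begin{prop}
The lattice $P$ is orthomodular, and its minimal non-empty elements are
the sets $\{a\}$, for $a\in S$.
\end{prop}

\begin{proof}
If $a$ belongs to a block $B$, then $(B-\{a\})^\perp=\{a\}$. Otherwise,
by lemma \ref{cycles}, another block would contain $B-\{a\}$. Hence
$\{a\}\in P$.

We claim that $C^\perp=X^\perp$ whenever $X\in P$ and $C$ is a maximal
clique of $X$. We may assume that $X$ is not a clique.
\begin{itemize}
\item If $X^\perp=\emptyset$, then $X=S$, and $C^\perp=\emptyset$ by
maximality.
\item If $X^\perp=\{a\}$, then $C\cup\{a\}$ is a maximal clique of $S$,
hence a block, and $C^\perp=\{a\}$.
\item If $|X^\perp|\geq2$, then $X\cup X^\perp\subset T$ by lemma
\ref{cycles}. As $X$ contains two non-orthogonal legs, we get
$X^\perp=\{z,b\}$ and $X=L$. Then $C$ consists of the two legs of a row,
and $C^\perp=\{z,b\}$ by lemma \ref{cycles} again.
\end{itemize}
Now let $X\subset Y$ in $P$, with $X^\perp\cap Y=\emptyset$. By the
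claim, a maximal clique $C$ of $X$ is also maximal in $Y$. Thus
$X^\perp=C^\perp=Y^\perp$, and $X=Y$.
\end{proof}

\section{The Garside group and its centralizers}

Let $Q$ be a finite orthomodular lattice. It carries a partial product,
defined by $s\cdot t=s\vee t$ when $s\leq t^\perp$. Let $M(Q)$ be the
monoid presented by this partial product, the least element of $Q$ being
the unit. We use the following theorem (\cite{rump}; see also
\cite{DRZ}).

\begin{theo}[Rump]
The monoid $M(Q)$ is a Garside monoid. Its Garside element is the
greatest element of $Q$, and its lattice of simple elements is $Q$.
\end{theo}

{\bf \flushleft Remark.} This is also a case of the criterion for Garside
germs (\cite{DDM}, \cite[chapter VI]{DDGKM}), which extends the
pre-Garside criterion of \cite{BDM} to the ungraded case. Indeed, the
partial product is associative and commutative, it is cancellative by
orthomodularity, and $s^\perp\wedge t$ is the greatest divisor $t'$ of
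$t$ such that $s\cdot t'$ is defined.
\smallskip

Let $\alpha(g)$ denote the greatest simple left divisor of $g\in M(Q)$.
We have $\alpha(gh)=\alpha(g\alpha(h))$, and
$\alpha(st)=s\cdot(s^\perp\wedge t)$ for $s,t\in Q$. A sequence of
non-trivial simple elements $s_1,\ldots,s_n$ is a normal form if and only
if $s_i^\perp\wedge s_{i+1}$ is trivial for all $i$.

Let $G(Q)$ be the group of fractions of $M(Q)$. It has the following
presentation. The generators are the atoms of $Q$; orthogonal atoms
commute; and all maximal sets of pairwise orthogonal atoms have the same
product. These relations suffice: two orthogonal sets with the same join
$s$ become maximal when one adds to them an orthogonal set with join
$s^\perp$, so the relations imply that they have the same product.

\begin{defi}
We set $G=G(P)$. We denote by $\Delta$ its Garside element, which is the
product of the atoms of any block and is central. For $a\in S$, we set
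$\bar a=a^{-1}\Delta$.
\end{defi}

Let $B$ be a block. The terms of the normal form of
$\prod_{a\in B}a^{n_a}$, where $n_a\geq0$, are the products
$\prod_{n_a\geq j}a$ for $j=1,2,\ldots$ Hence $\langle B\rangle$ is free
abelian with basis $B$.

\begin{prop}
\label{centralizers}
Let $N\geq1$.
\begin{itemize}
\item[(i)] If $Y\subset S$ is a clique, the centralizer in $G$ of
$\{a^N\mid a\in Y\}$ is $\langle Y\cup Y^\perp\rangle$. In particular it
is $\langle Y\rangle$ when $Y$ is a block.
\item[(ii)] If $B\neq B'$ are blocks and $B'$ is thin, then
$\langle B\rangle\cap\langle B'\rangle=\langle B\cap B',\Delta\rangle$.
\item[(iii)] Let $a$ belong to a thin block $B'$. Then
$C_G(a)/\langle a,\Delta\rangle$ is a free product of two groups, one
containing the image of $B'$, the other containing the images of all
other blocks through $a$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $g$ belong to the centralizer. As
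$\Delta\in\langle Y\cup Y^\perp\rangle$, we may assume that $g\in M(P)$.
Let $s=\alpha(g)$, let $a\in Y$, and set $t=\bar a\wedge s$. We have
$\alpha(as)=at$, and $\bar a\wedge at=t$ by orthomodularity, so
$\alpha(a^Ng)=\alpha(a^Ns)=at$. From $g\lp ga^N=a^Ng$ we get
$t\lp s\lp ta$. Hence $s=t$ or $s=ta$. Thus each element of $Y$ is either
below $s$ or orthogonal to $s$, and $s$ is a product of elements of
$Y\cup Y^\perp$. We conclude by induction on the length of the normal
form of $g$.

(ii) By uniqueness of normal forms, it is enough to consider a simple
element $s\neq1,\Delta$ which is both the product of a subset of $B$ and
the product of a subset of $B'$. Since $|B'|=3$, either $s$ or
$s^{-1}\Delta$ is an atom, and this atom lies in $B\cap B'$.

(iii) The elements of $P$ below $\bar a$ form an orthomodular lattice
$Q$. Normal forms of $M(Q)$ are normal in $M(P)$, so $G(Q)$ embeds in
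$G$. For $m,j>0$, the normal form of $a^m\bar a^j$ starts with $\Delta$,
so this element is not in $M(Q)$. Hence $a^m\notin G(Q)$, and by (i) we
have $C_G(a)=\langle a\rangle\times G(Q)$. Thus
$C_G(a)/\langle a,\Delta\rangle=G(Q)/\langle\bar a\rangle$. This group is
generated by $\{a\}^\perp$, with the relations that, for each block
$B\ni a$, the elements of $B-\{a\}$ commute and have product $1$. The
elements of $B'-\{a\}$ occur in no other such block.
\end{proof}

\section{A self-similar relation}
\label{relation}

Each row allows us to move exponents from its odd positions to its even
positions, at the price of a conjugation and of a power of $b$.

\begin{lemma}
\label{move}
Let $t_1\ldots t_{2n}$ be a row, with edges $e_i$. For all integers
$s,m_1,\ldots,m_{2n}$, we have
$$e_0^{-s}\Big(\prod_{i=1}^{2n}\bar t_i^{\;m_i}\Big)e_0^{s}
=b^s\prod_{i=1}^{2n}\bar t_i^{\;m_i+(-1)^is}.$$
\end{lemma}

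\begin{proof}
We have $\bar t_1=e_0be_1$, and $\bar t_i=e_{i-1}e_i$ for $i\geq2$, with
commuting factors. Hence
$e_0^{-s}\bar t_1^{\;m}e_1^{-s}=b^s\bar t_1^{\;m-s}$, and for $i\geq2$
$$e_{i-1}^{s}\bar t_i^{\;m}e_i^{s}=\bar t_i^{\;m+s},\qquad
e_{i-1}^{-s}\bar t_i^{\;m}e_i^{-s}=\bar t_i^{\;m-s}.$$
Multiply these identities in order, using the first displayed one for $i$
even and the second for $i$ odd.
\end{proof}

Let $f_j$ be the leg $e_0$ of the row $R_j$. For $s\in\ZM$, set
$$w(s)=\bar z^{\,2s}\bar x_1^{\,s}\bar x_2^{\,s},\qquad
f(s)=f_1^{2s}f_2^sf_3^sf_4^sf_5^s.$$
Note that each $f_j$ commutes with $b$.

\begin{prop}
\label{selfsimilar}
We have $f(s)^{-1}\,w(4s)\,f(s)=b^{6s}\,w(s)^4$.
\end{prop}

\begin{proof}
We apply lemma \ref{move} to $R_1$ with parameter $2s$, then to
$R_2,\ldots,R_5$ with parameter $s$. In the following list, $t^m$ stands
for $\bar t^{\;ms}$ when $t$ is a vertex, and factors with exponent $0$
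are omitted. Starting from $w(4s)=z^8x_1^4x_2^4$, we obtain in turn
\begin{align*}
&b^{2s}\cdot z^6\,p_1^2\,x_1^2\,p_2^2\,x_2^2\,p_3^2,\\
&b^{3s}\cdot z^5\,q_1\,p_1\,q_2\,x_1\,q_3\,p_2\,q_4\,x_2\,q_5\,p_3\,q_6,\\
&b^{4s}\cdot z^4\,u_1\,u_2\ldots u_{12},\\
&b^{5s}\cdot z^3\,v_1\,v_2\,z\,v_3\,v_4\,v_5\,z\,v_6\,v_7\,v_8\,z\,
v_9\,v_{10},\\
&b^{6s}\cdot z^2\,x_1\,x_2\,z^2\,x_1\,x_2\,z^2\,x_1\,x_2\,z^2\,x_1\,x_2.
\end{align*}
The last line is $b^{6s}w(s)^4$.
\end{proof}

\begin{coro}
\label{iterate}
\begin{itemize}
\item[(i)] The element $b^6$ belongs to $[G,G]$.
\item[(ii)] Let $N,r\geq1$, and set $F_r=f(4^{r-1}N)\cdots f(4N)f(N)$.
There are integers $n_i\geq0$, with sum $6r\,4^{r-1}$, such that
$$F_r^{-1}\,w(4^rN)\,F_r=\prod_{i=1}^{4^r}b^{Nn_i}\,w(N).$$
\end{itemize}
\end{coro}

\begin{proof}
For (i), take $s=1$, and note that $w(4)$ and $w(1)^4$ have the same
image in $G/[G,G]$.

For (ii), conjugate by the factors of $F_r$ one at a time. After $j$
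steps we have a product of $4^j$ terms of the form $b^{Nn}w(4^{r-j}N)$.
By proposition \ref{selfsimilar}, the next step replaces each term by four
terms, and adds $4^j\cdot6\cdot4^{r-j-1}=6\cdot4^{r-1}$ to the sum of the
integers $n$.
\end{proof}

\section{Abelian centralizers in Garside groups}
\label{abelian}

In this section, $\Gamma$ is the group of fractions of an arbitrary
Garside monoid $M'$, with Garside element $D$. From now on, the symbols
$\lp$, $\vee$ and $\sup$ refer to $M'$. We use the distance
$$d(x,y)=\min\{k\geq0\mid xD^{-k}\lp y\lp xD^k\}.$$
It is left-invariant, its balls are finite, and
$d(x\vee y,x\vee y')\leq d(y,y')$.

Set $\sigma(g)=\lim_{m\to\infty}\sup(g^m)/m$. We need the following known
results. Abelian subgroups of $\Gamma$ are free of finite rank, and
$\max(\sigma(g),\sigma(g^{-1}))$ is bounded away from $0$ for $g\neq1$
\cite{lee}. The least value of $\sup$ on the conjugacy class of $g$ is
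$\lceil\sigma(g)\rceil$ \cite{leelee}. Applying the latter to $g^{-1}$,
we get:
\begin{equation}
\label{positive}
\text{if $\sigma(g^{-1})\leq0$, then $g$ is conjugate to an element of
$M'$.}
\end{equation}

\begin{defi}
A subgroup $C$ of $\Gamma$ is {\em almost closed} if the distance from
$x\vee y$ to $C$ is bounded independently of $x,y\in C$.
\end{defi}

The next lemma is a form of the convexity of summit sets; compare
\cite{FGM}.

\begin{lemma}
\label{closed}
A subgroup of finite index in the centralizer of a finite subset
$Y\subset\Gamma$ is almost closed.
\end{lemma}

\begin{proof}
Choose $k$ such that $d(1,y)\leq k$ for all $y\in Y$, and consider
$$\Sigma=\{x\in\Gamma\mid \forall y\in Y,\ xD^{-k}\lp yx\lp xD^k\}.$$
Left multiplications, and right multiplication by $D$, are lattice
automorphisms. So $\Sigma$ is stable under $\vee$. It contains
$C_\Gamma(Y)$. For $x\in\Sigma$, the family $(x^{-1}yx)_{y\in Y}$ takes
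finitely many values, so $\Sigma$ is a finite union of cosets
$C_\Gamma(Y)x$.
\end{proof}

Fix a central power $\zeta=D^e$, with $e>0$. Let $A$ be an abelian
subgroup containing $\zeta$, and let $V=A\otimes\RM$, written additively.
The function $\sup$ is subadditive on $A$. Hence $\sigma$ extends to a
sublinear function on $V$, and $\sup(g)=\sigma(g)+o(|g|)$ for $g\in A$,
where $|\cdot|$ is any norm on $V$. The seminorm
$\max(\sigma(\xi),\sigma(-\xi))$ is a norm, since otherwise it would take
arbitrarily small values on $A-\{1\}$.

We order $V$ by setting $\xi\leq\eta$ when $\sigma(\xi-\eta)\leq0$. If
$g_m,h_m\in A$ are such that $g_m/m\to\xi$ and $h_m/m\to\eta$ in $V$,
then
\begin{equation}
\label{limit}
\xi\leq\eta\quad\Leftrightarrow\quad g_m\lp h_mD^{o(m)}.
\end{equation}

\begin{prop}
\label{coordinates}
Assume that $A$ is almost closed.
\begin{itemize}
\item[(i)] There is an isomorphism of ordered vector spaces
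$V\simeq\RM^I$, where $I$ is finite, such that $\zeta$ is the constant
function $e$. It is unique up to renaming the elements of $I$.
\item[(ii)] Let $A'\subset A$ be an almost closed subgroup containing
$\zeta$. Then $A'\otimes\RM$ is the space of functions which are constant
on the parts of some partition of $I$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\xi,\eta\in V$, and choose $g_m,h_m$ as above. Let $k_m\in A$ be at
bounded distance from $g_m\vee h_m$. We have $d(1,k_m)=O(m)$, so $k_m/m$
has a limit point in $V$. By (\ref{limit}), this point is the least upper
bound of $\xi$ and $\eta$. Thus $V$ is a finite dimensional vector
lattice with closed positive cone. By Yudin's theorem
\cite[II.3]{schaefer}, such a space is isomorphic to $\RM^I$. The vector
$\zeta$ is interior to the positive cone, so we may rescale the
coordinates to make it constant. The coordinates are then determined by
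the facets of the cone. This proves (i).

If $\xi,\eta\in A'\otimes\RM$, we may take $g_m,h_m,k_m$ in $A'$. Thus
$A'\otimes\RM$ is a vector sublattice of $\RM^I$ containing the
constants, and any such sublattice has the form stated in (ii).
\end{proof}

{\bf \flushleft Remark.} Part (i) plays the role that the rigidity of
$\ell^\infty$ norms plays in Hoda's study of Helly groups \cite{hoda}.

\section{Proof of the theorem}
\label{proof}

We keep the notations of section \ref{abelian}, and we assume that
$\Gamma$ is commensurable with $G\times H$. We identify a subgroup of
finite index of $\Gamma$ with $G_1\times H_1$, where $G_1$ and $H_1$ have
finite index in $G$ and $H$. The group $H_1$ is finitely generated; let
$Z$ be its center. Choose $N\geq1$ such that $g^N\in G_1$ for all
$g\in G$. For a block $B$ and an atom $a\neq b$, set
\begin{align*}
A_0&=\langle\Delta^N\rangle\times Z,&
A_a&=\langle a^N,\Delta^N\rangle\times Z,\\
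A_B&=\langle a'^N\mid a'\in B\rangle\times Z,&
C_a&=(C_G(a)\cap G_1)\times Z.
\end{align*}

Each of these groups has finite index in the centralizer in $\Gamma$ of a
finite set. Take generators of $H_1$, together with the $N$-th powers of,
respectively: all atoms; the atoms of two blocks through $a$, one of them
thin; the atoms of $B$; the atom $a$. The assertion then follows from
proposition \ref{centralizers} (i) and (ii). By lemma \ref{closed}, all
these groups are almost closed. It also follows that we may choose
$\zeta$ in $A_0$.

Let $V_0$, $V_a$ and $V_B$ be the vector spaces attached to $A_0$, $A_a$
and $A_B$. We view $a\in B$ as the vector $a^N/N$ of $V_B$, and similarly
for $\Delta$. Thus $\sum_{a\in B}a=\Delta\in V_0$, and any $|B|-1$
elements of $B$ form a basis of $V_B/V_0$.

By proposition \ref{coordinates}, we may write $V_0=\RM^\Omega$ and
$V_B=\RM^{I_B}$, where $I_B$ is partitioned into classes indexed by
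$\Omega$. For $a\neq b$, the space $V_0$ has codimension $1$ in $V_a$. So
the coordinates of $V_a$ are obtained by splitting one class $\omega(a)$
into two parts. In every block containing it, $a$ takes the same two
values on $\omega(a)$, and is constant on the other classes.

\begin{lemma}
\label{thin}
The class $\omega=\omega(a)$ does not depend on $a$. For every block $B$,
the class $\omega$ has $|B|$ elements in $I_B$. If $B$ is thin, there are
a real number $c_B\neq0$ and a bijection $a\mapsto i(a)$ from $B$ to
$\omega$ such that
$$a\equiv c_B\,\un_{\{i(a)\}}\pmod{V_0}\qquad\text{for all }a\in B.$$
\end{lemma}

\begin{proof}
The three atoms of a thin block have their sum in $V_0$. If two of them
split different classes, the third would be non-constant on two classes,
which is impossible. As the thin blocks are connected, $\omega(a)$ is
constant.

For any block $B$, the space $V_B$ is spanned by $V_0$ and $B-\{b\}$. So
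the classes other than $\omega$ are single points of $I_B$, and counting
dimensions gives $|\omega|=|B|$.

A function which takes two values on a set of three points is, up to a
constant, a multiple of the characteristic function of a point. The three
points obtained from the atoms of a thin block are distinct, because any
two of the atoms are independent modulo $V_0$. The three multiples are
equal, because the sum of the atoms is constant on $\omega$.
\end{proof}

The absolute value of $c_B$ is the difference between the two values
which any $a\in B$ takes on $\omega$. It is therefore the same for all
thin blocks. To compare the signs, we use the non-abelian centralizers
$C_a$.

\begin{lemma}
\label{sign}
Let $B_1\neq B_2$ be two blocks containing an atom $a$, at least one of
them thin. It is impossible that the maximum of $a$ on $\omega$ be
attained more than once in $I_{B_1}$, and its minimum on $\omega$ more
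than once in $I_{B_2}$.
\end{lemma}

\begin{proof}
Assume the contrary. Let $\omega^+$ and $\omega^-$ be the parts of
$\omega$ on which $a$ is maximal and minimal, and let
$\chi^+,\chi^-\in V_a$ be their characteristic functions. Let
$\xi\in V_{B_1}$ be the characteristic function of one point of
$\omega^+$, and $\eta\in V_{B_2}$ that of one point of $\omega^-$. Then
$0\leq\xi\leq\chi^+$ and $0\leq\eta\leq\chi^-$. In the rest of the proof,
``bounded'' means bounded independently of $m$.

Choose $g_m\in A_{B_1}$ and $h_m\in A_{B_2}$ at bounded distance from
$m\xi$ and $m\eta$. Let $y$ move in $A_{B_2}$ by bounded steps from
$\zeta^{-m}$ to $h_m$, staying at bounded distance from the straight
segment. Let $y'$ move in the same way in $A_{B_1}$, from $g_m$ to
$\zeta^{-m}$. The elements $g_m\vee y$, followed by the elements
$y'\vee h_m$, form a path with bounded steps in $\Gamma$. For $m$ large
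we have $\zeta^{-m}\lp g_m,h_m$, so this path goes from $g_m$ to $h_m$.

Both $A_{B_1}$ and $A_{B_2}$ lie in $C_a$, which is almost closed. So the
path is at bounded distance from a path in $C_a$ with the same ends,
whose steps belong to a fixed finite set. Project the latter to
$C_G(a)/\langle a,\Delta\rangle$. By proposition \ref{centralizers}
(iii), we get a path with bounded steps from one factor of a free product
to the other. Such a path passes at bounded distance from the identity.
The kernel of the projection on $C_a$ contains $A_a$ with finite index.
Hence some term of our first path is at bounded distance from an element
$k_m\in A_a$.

Suppose that for infinitely many $m$ this term has the form $g_m\vee y$.
Choose $l_m\in A_a$ with $l_m/m\to\chi^-$. Both $-\zeta$ and $\eta$ are
below $\chi^-$, so $y\lp l_mD^{o(m)}$. Both $\xi$ and $\chi^-$ are below
$\xi+\chi^-$, so $g_m$ and $l_m$ are below $g_ml_mD^{o(m)}$. Therefore
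$$g_m\lp g_m\vee y\lp g_ml_mD^{o(m)}.$$
It follows that $k_m/m$ has a limit point $\theta\in V_a$, and that
$\xi\leq\theta\leq\xi+\chi^-$ in $V_{B_1}$. Then $\theta=\xi$ on
$\omega^+$. This is absurd, since $\theta$ is constant on $\omega^+$ and
$\xi$ is not.

If the term has the form $y'\vee h_m$ for infinitely many $m$, the same
argument gives $\theta\in V_a$ with $\eta\leq\theta\leq\eta+\chi^+$ in
$V_{B_2}$. This is a contradiction on $\omega^-$.
\end{proof}

\begin{prop}
\label{rigid}
One of $b^N$ and $b^{-N}$ is conjugate in $\Gamma$ to an element of $M'$.
\end{prop}

\begin{proof}
In a thin block $B$, each atom attains its minimum on $\omega$ twice if
$c_B>0$, and its maximum twice if $c_B<0$. By lemma \ref{sign}, two thin
blocks which meet have the same sign. So $c=c_B$ does not depend on the
thin block $B$.

Let $B$ be a thick block. Each of the three atoms $a\in B-\{b\}$ also
lies in a thin block. By lemma \ref{sign}, its maximum on $\omega$ (if
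$c>0$) or its minimum on $\omega$ (if $c<0$) is attained at a single
point $i(a)\in I_B$. Thus $a\equiv c\,\un_{\{i(a)\}}$ modulo $V_0$. The
three points $i(a)$ are distinct, since the three atoms are independent
modulo $V_0$. As the sum of the atoms of $B$ lies in $V_0$, we also have
$b\equiv c\,\un_{\{i(b)\}}$, where $i(b)$ is the fourth point of
$\omega$.

So, for every block $B$ and every $a\in B$, we may write in $V_B$
$$a=\lambda(a)+c\,\un_{\{i(a)\}},\qquad\lambda(a)\in V_0.$$
The vector $\lambda(a)$ is the greatest element of $V_0$ below $a$ if
$c>0$, and the least element of $V_0$ above $a$ if $c<0$. It is thus
determined by the restriction of $\sigma$ to $\langle a^N\rangle A_0$,
and does not depend on $B$. Moreover
$$\sum_{a\in B}\lambda(a)=\Delta-c\,\un_\omega$$
does not depend on $B$ either. By the presentation of $G$, the map
$\lambda$ extends to a group morphism $G\to V_0$. Corollary
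\ref{iterate} (i) now gives $\lambda(b)=0$.

Hence $\varepsilon b\geq0$, where $\varepsilon$ is the sign of $c$. This
means that $\sigma(b^{-\varepsilon N})\leq0$, and we conclude by
(\ref{positive}).
\end{proof}

We can now prove theorem \ref{main}. By proposition \ref{rigid}, there
are $\varepsilon=\pm1$ and $y\in\Gamma$ such that
$\beta=y^{-1}b^{\varepsilon N}y$ lies in $M'$. It is non-trivial, since
$b$ has infinite order. Choose $j\geq0$ such that
$\gamma=y^{-1}w(N)^\varepsilon y\,\zeta^j$ lies in $M'$.

For $r\geq1$, the identity of corollary \ref{iterate} (ii) involves only
elements of $G_1$, so it holds in $\Gamma$. Set
$$E_r=y^{-1}\big(F_r^{-1}\,w(4^rN)\,F_r\big)^{\varepsilon}\,y\;
\zeta^{j4^r}.$$
By that identity, $E_r$ is a product, in some order, of $4^r$ factors
$\gamma$ and $6r\,4^{r-1}$ factors $\beta$. Hence $E_r\in M'$ and
$\|E_r\|\geq6r\,4^{r-1}$.

On the other hand, the definition of $E_r$ expresses it as a word of
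length $O(4^r)$ in the fixed elements $y$, $\zeta$,
$f_1^N,\ldots,f_5^N$, $\bar z^N$, $\bar x_1^N$, $\bar x_2^N$ and their
inverses. So there is an integer $K$, independent of $r$, such that
$E_r\lp D^{K4^r}$. We obtain
$$\|D^{K4^r}\|\geq 6r\,4^{r-1}\qquad\text{for all }r\geq1.$$
Since $\|D^k\|$ increases with $k$, the theorem follows. \qed

\begin{thebibliography}{DDGKM}

\bibitem[BDM]{BDM} D. Bessis, F. Digne, J. Michel, {\em Springer theory
in braid groups and the Birman-Ko-Lee monoid}, Pacific J. Math. {\bf 205}
(2002), 287--309.

\bibitem[Be]{bestvina} M. Bestvina, {\em Non-positively curved aspects of
Artin groups of finite type}, Geom. Topol. {\bf 3} (1999), 269--302.

\bibitem[CMW]{CMW} R. Charney, J. Meier, K. Whittlesey, {\em Bestvina's
normal form complex and the homology of Garside groups}, Geom. Dedicata
{\bf 105} (2004), 171--188.

\bibitem[DDGKM]{DDGKM} P. Dehornoy, with F. Digne, E. Godelle,
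D. Krammer, J. Michel, {\em Foundations of Garside theory}, EMS Tracts in
Mathematics {\bf 22}, 2015.

\bibitem[DDM]{DDM} P. Dehornoy, F. Digne, J. Michel, {\em Garside
families and Garside germs}, J. Algebra {\bf 380} (2013), 109--145.

\bibitem[DRZ]{DRZ} C. Dietzel, W. Rump, X. Zhang, {\em One-sided
orthogonality, orthomodular spaces, quantum sets, and a class of Garside
groups}, J. Algebra {\bf 526} (2019), 51--80.

\bibitem[FG]{FGM} N. Franco, J. Gonz\'alez-Meneses, {\em Computation of
centralizers in braid groups and Garside groups}, Rev. Mat.
Iberoamericana {\bf 19} (2003), 367--384.

\bibitem[Gr]{greechie} R. J. Greechie, {\em Orthomodular lattices
admitting no states}, J. Combin. Theory Ser. A {\bf 10} (1971), 119--132.

\bibitem[HH]{HH} T. Haettel, J. Huang, {\em New Garside structures and
applications to Artin groups}, arXiv:2305.11622.

\bibitem[Ho]{hoda} N. Hoda, {\em Crystallographic Helly groups}, Bull.
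London Math. Soc. {\bf 55} (2023).

\bibitem[L]{lee} S. J. Lee, {\em Garside groups are strongly translation
discrete}, J. Algebra {\bf 309} (2007), 594--609.

\bibitem[LL]{leelee} E.-K. Lee, S. J. Lee, {\em Translation numbers in a
Garside group are rational with uniformly bounded denominators}, J. Pure
Appl. Algebra {\bf 211} (2007), 732--743.

\bibitem[R]{rump} W. Rump, {\em Von Neumann algebras, $L$-algebras, Baer
$*$-monoids, and Garside groups}, Forum Math. {\bf 30} (2018), 973--995.

\bibitem[Sc]{schaefer} H. H. Schaefer, {\em Banach lattices and positive
operators}, Springer, 1974.

\bibitem[Si]{sibert} H. Sibert, {\em Tame Garside monoids}, J. Algebra
{\bf 281} (2004), 487--501.

\end{thebibliography}

\end{document}
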